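# A short proof of the continuity criterion for SIR epidemics with rewiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the SIR-$\omega$ epidemic on an Erdős–Rényi graph, susceptibles drop or rewire their edges to infectives. Ball and Britton gave a sufficient condition for the final size to jump at the epidemic threshold. Chen, Hou and Yao proved that it is also necessary, by showing that a time-changed process converges to a singular system of differential equations. We give a short proof of both directions from three explicit martingales. It uses no time change, differential equation or weak convergence. In the continuous case it also gives the leading-order size of a near-critical outbreak.

## 1. Introduction

Fix $\mu>1$, $\gamma>0$, $\omega\ge0$ and $\alpha\in[0,1]$. The SIR-$\omega$ epidemic [2] with infection rate $\lambda>0$ starts on $G(n,\mu/n)$ with one uniformly chosen infective vertex. All other vertices are susceptible. Each infective recovers at rate $\gamma$. Each edge joining a susceptible $u$ to an infective $v$ infects $u$ at rate $\lambda$ and *breaks* at rate $\omega$. A broken edge is deleted with probability $1-\alpha$. Otherwise it becomes $uw$, where $w$ is uniform among the other $n-2$ vertices. A parallel edge created in this way behaves like any other edge.

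Let $\Lambda_n$ be the number of vertices ever infected, and put
$$\lambda_c=\frac{\gamma+\omega}{\mu-1}.$$
A *major outbreak* is the event $\mathcal O_n=\{\Lambda_n\ge\log n\}$. The standard threshold theorem ([1, Theorem 2.1 and Lemma 2.1]; see also [6]) says that for each $\lambda>\lambda_c$ there is $\delta>0$ with
$$\lim_{n\to\infty}\mathbb P(\mathcal O_n)>0,\qquad \lim_{n\to\infty}\mathbb P(\Lambda_n\ge\delta n\mid\mathcal O_n)=1. \tag{1}$$
So one may equally define a major outbreak by $\Lambda_n\ge\delta n$ with $\delta$ small, as in [4]. This is the only result about the model that we quote, and we use it only to pass to conditional probabilities.

**Theorem 1.**

**(a)** *If $2\alpha\omega\le\mu\lambda_c$, then for every $\varepsilon>0$ there is $\lambda_1>\lambda_c$ such that*
$$\lim_{n\to\infty}\mathbb P(\Lambda_n<\varepsilon n\mid\mathcal O_n)=1\qquad\text{for all }\lambda\in(\lambda_c,\lambda_1).$$

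**(b)** *If $2\alpha\omega>\mu\lambda_c$, then there is $r_0>0$ such that*
$$\lim_{n\to\infty}\mathbb P(\Lambda_n>r_0n\mid\mathcal O_n)=1\qquad\text{for all }\lambda>\lambda_c.$$

The hypothesis of (b) rearranges to $\mu(\omega(2\alpha-1)-\gamma)>2\alpha\omega$. Thus the transition is discontinuous if and only if
$$\omega(2\alpha-1)>\gamma\quad\text{and}\quad\mu>\frac{2\alpha\omega}{\omega(2\alpha-1)-\gamma},$$
and Theorem 1 is the full statement of [4, Theorem 1.1].

**Previous results.** Jiang, Kassem, York, Junge and Durrett [6] observed the discontinuity in simulations. Ball and Britton [1, Theorem 2.4] proved discontinuity when $2\alpha\omega>\mu\lambda_c$ and continuity when $3\alpha\omega\le\mu\lambda_c$, and conjectured (a). Chen, Hou and Yao [4] proved (a). Theirs is the only proof I know of, and it is the one cited in the recent paper [3].

The proof in [4] changes time and proves existence and uniqueness for a singular four-dimensional ODE. It then proves convergence to this ODE by tightness, and controls the extinction time at the singularity. Finally it estimates the solution near $\lambda_c$, treating the boundary case $2\alpha\omega=\mu\lambda_c$ separately.

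**What is new.** The proof below needs none of these steps. Three martingales give a single identity, (5), for the number $Z$ of infectious edges per susceptible. It writes $Z$ as an explicit function plus a nonnegative term $J$, which accounts for edges rewired onto other infectives. Computing $J$ is what leads to the singular ODE. We only need to know that, in a small outbreak, $J$ is a small fraction of the maximum of $Z$. Part (a), including the boundary case, then follows from $1+x<e^x$. Part (b) follows from $J\ge0$.

Section 4 sharpens the near-critical upper bounds of [4, Section 6] to asymptotic formulas. The fixed-$\lambda$ limit theorems of [4] are neither used nor reproved.

Several ingredients come from earlier work. Hiding the susceptible ends of edges is the idea behind the construction in [1], and our first two martingales are exact counterparts of integrated forms of the differential equations there. Conditioning a multigraph to be simple is standard; see, for example, [5]. The bound on total infectious time appears in time-changed form in [4, Sections 5 and 6].

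## 2. Three martingales

In this section $\lambda>0$ is fixed and $n$ is large.

### 2.1. Hidden endpoints

Let $\theta=\mu/(n-\mu)$. We start the epidemic on a multigraph with $m\sim\mathrm{Poisson}\big(\theta\binom n2\big)$ labelled edges, placed independently on uniform pairs of distinct vertices. The multiplicities of the pairs are independent $\mathrm{Poisson}(\theta)$ variables. Since $\theta/(1+\theta)=\mu/n$, this multigraph conditioned to be simple is exactly $G(n,\mu/n)$. It is simple with probability
$$\big(e^{-\theta}(1+\theta)\big)^{\binom n2}\longrightarrow e^{-\mu^2/4}>0 .$$
Hence *an event whose probability tends to $0$ for the multigraph also has probability tending to $0$ in the original model.*

Consider an observer who sees the state of every vertex, which vertex or edge triggers each event, which edges are present, and all non-susceptible endpoints of edges. Susceptible endpoints are hidden.

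**Lemma 2.** *Given the observed history, the hidden parts of different edges are independent. A single hidden endpoint is a uniform susceptible, and an edge with two hidden endpoints is a uniform pair of susceptibles.*

*Proof.* This holds at time $0$, and we check that each event preserves it. The observer knows the rate of every clock, so the waiting time and the clock that rings say nothing about the hidden endpoints. A recovery or a deletion reveals nothing more.

Suppose an edge with hidden endpoint $u$ is rewired to $w$. The observer sees $w$ if it is not susceptible, and otherwise learns only that it is susceptible. The law of this observation does not depend on $u$. In the first case $u$ therefore remains uniform, and in the second $\{u,w\}$ is a uniform pair of susceptibles.

At an infection, the observer learns the infected vertex $u$ and which edges contain it. Given $u$, this conditions each edge separately. The remaining hidden parts stay independent, and are uniform on the smaller susceptible set. ∎

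### 2.2. Drifts

Let $S,I,R$ be the numbers of susceptible, infective and recovered vertices. Let $X$ and $Y$ be the numbers of susceptible–infective and susceptible–susceptible edges. Define
$$Z=\frac XS,\qquad Q=\frac{(n-2)Y}{\binom S2},\qquad s=\frac S{n-2},\qquad H=\sum_{k=S+1}^n\frac1k,$$
and the constants
$$b=\frac{2\alpha\omega}{\lambda},\qquad \kappa=1+\frac{\gamma+\omega}{\lambda}.$$
The increasing process $H$ measures the size of the outbreak. Bounding its terms below by $1/n$, and comparing the sum with an integral, we get
$$\frac{n-S}{n}\le H,\qquad ne^{-H}-1\le S\le ne^{-H}. \tag{2}$$
Let $T$ be the first time that $H\ge1$ or $I=0$. Then $T<\infty$ almost surely, and $S\ge n/3$ on $[0,T]$.

By Lemma 2, given $m$, the observed configuration is a finite-state Markov chain. We compute its generator $L$ before time $T$.

Infections occur at rate $\lambda X=\lambda ZS$. Write primes for values just after an infection. By Lemma 2, their conditional means are
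$$\mathbb EX'=(X-1)\Big(1-\frac1S\Big)+\frac{2Y}S,\qquad \mathbb EY'=Y\Big(1-\frac2S\Big).$$
Since $S'=S-1$, it follows that
$$\mathbb EZ'=Z-\frac1S+\frac Q{n-2},\qquad \mathbb EQ'=Q,\qquad s'=s-\frac1{n-2},\qquad H'=H+\frac1S .$$

The other events leave $S$ unchanged. Each susceptible–infective edge is lost through recovery at rate $\gamma$, and through breaking at rate $\omega\big(1-\alpha\frac{I-1}{n-2}\big)$. Breaks increase $Y$ by one at rate $\alpha\omega X\frac{S-1}{n-2}$, which contributes $2\alpha\omega Z=\lambda Zb$ to $LQ$. Altogether,
$$
\begin{aligned}
LH&=\lambda Z, & Ls&=-\lambda Zs,\\
LQ&=\lambda Zb, & L(Qs)&=\lambda Z(b-Q)s,\\
LR&=\gamma I, & LZ&=\lambda Z(Qs-\kappa)+\alpha\omega Z\,\frac{I-1}{n-2}.
\end{aligned}
$$
Set
$$J_t=\alpha\omega\int_0^tZ_\tau\,\frac{I_\tau-1}{n-2}\,d\tau .$$
This process is nondecreasing, because $Z>0$ implies $I\ge1$. By Dynkin's formula, the following processes, stopped at $T$, are martingales:
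$$Q-bH,\qquad Z+(Q+b)s+\kappa H-J,\qquad \frac1n\Big(R_t-\gamma\int_0^tI_\tau\,d\tau\Big). \tag{3}$$

### 2.3. Fluctuations

**Lemma 3.** *Each martingale $M$ in (3) satisfies $\mathbb E\sup_{t\le T}(M_t-M_0)^2=O(1/n)$.*

*Proof.* Let $B$ be the total number of breaks, and let $B_v$ be the number of times $v$ is chosen as the new endpoint of an edge. In every configuration, breaks occur at $\omega/\lambda$ times the rate of infections. The vertex $v$ is chosen at no more than $\omega/(\lambda(n-2))$ times the rate of infections.

The infections cut time into at most $n$ periods. So $B$ and $B_v$ are stochastically dominated by sums of $n$ independent geometric variables on $\{0,1,\dots\}$, with means $\omega/\lambda$ and $\omega/(\lambda(n-2))$ respectively. Hence $\mathbb EB=O(n)$ and $\mathbb EB_v^2=O(1)$.

Let $D_v$ be $B_v$ plus the initial degree of $v$, which is Poisson with bounded mean. The degree of $v$ never exceeds $D_v$, and $\mathbb ED_v^2=O(1)$.

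When $v$ is infected or recovers, $X$ and $Y$ change by at most $D_v$, and $S$ and $R$ change by at most $1$. Since $S\ge n/3$ and $X,Y\le m$, the jump of $M$ is $O\big((1+D_v+m/n)/n\big)$. This happens at most twice for each $v$. At a break, the jump is $O(1/n)$. Doob's inequality now gives
$$\mathbb E\sup_{t\le T}(M_t-M_0)^2\le4\,\mathbb E\sum_{0<t\le T}(M_t-M_{t-})^2\le\frac C{n^2}\,\mathbb E\Big[B+\sum_v\Big(1+D_v+\frac mn\Big)^2\Big]=O(1/n).\quad∎$$

Write $o_p(1)$ for an error that tends to $0$ in probability, uniformly in $t\le T$. Lemma 3 for the third martingale, together with $R\le n-S\le nH$, gives
$$\frac{\gamma}{n-2}\int_0^tI_\tau\,d\tau\le H_t+o_p(1). \tag{4}$$

Initially $X$ and $Y$ are Poisson with means $(n-1)\theta$ and $\binom{n-1}2\theta$. Therefore $(Z_0,Q_0,s_0,H_0)\to(0,\mu,1,0)$ in probability. The first martingale gives $Q=\mu+bH+o_p(1)$, and (2) gives $s=e^{-H}+O(1/n)$. The second martingale equals $\mu+b+o_p(1)$. Substituting for $Q$ and $s$ in it, we obtain
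$$\boxed{\,Z_t=G(H_t)+J_t+o_p(1)\qquad(t\le T),\,} \tag{5}$$
where
$$G(x)=G_\lambda(x)=\mu+b-(\mu+b+bx)e^{-x}-\kappa x .$$
Note that
$$G(0)=0,\qquad G'(x)=(\mu+bx)e^{-x}-\kappa. \tag{6}$$

## 3. Proof of Theorem 1

Let $H_\infty$ be the final value of $H$. By (2),
$$1-e^{-H_\infty}\le\Lambda_n/n\le H_\infty. \tag{7}$$
Put $c=\alpha\omega/\gamma$ and $G^*(h)=\max_{[0,h]}G$.

**Lemma 4.** *Fix $\lambda>0$ and $h\in(0,1)$. The following hold in the original model.*

**(i)** *If $ch<1$ and $(1-ch)\,G(h)+ch\,G^*(h)<0$, then $\mathbb P(H_\infty\ge h)\to0$.*

**(ii)** *If $G>0$ on $(0,h]$, then $\mathbb P(\delta\le H_\infty\le h)\to0$ for every $\delta>0$.*

*Proof.* By Section 2.1, we may work with the multigraph.

(i) On the event $\{H_\infty\ge h\}$, let $\sigma\le T$ be the first time that $H\ge h$, and let $Z^*=\max_{t\le\sigma}Z_t$. Then $H_\sigma=h+O(1/n)$, and $Z^*\le3m/n$ is bounded in probability. By (4),
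$$J_t\le ch\,Z^*+o_p(1)\qquad(t\le\sigma).$$
Insert this in (5), first maximizing over $t\le\sigma$ and then taking $t=\sigma$:
$$Z^*\le G^*(h)+ch\,Z^*+o_p(1),\qquad 0\le Z_\sigma\le G(h)+ch\,Z^*+o_p(1).$$
Eliminating $Z^*$ gives
$$0\le(1-ch)\,G(h)+ch\,G^*(h)+o_p(1).$$
By hypothesis, the probability of this tends to $0$.

(ii) If $\delta\le H_\infty\le h$, the epidemic ends at time $T$, so $Z_T=0$ and $H_T=H_\infty$. Since $J_T\ge0$, (5) gives $0\ge\min_{[\delta,h]}G+o_p(1)$. The probability of this tends to $0$. ∎

**Proof of (a).** Choose $0<h<\min(\varepsilon,1)$ with $ch<1$. At $\lambda=\lambda_c$ we have $\kappa=\mu$ and, by hypothesis, $b\le\mu$. So (6) gives
$$G_{\lambda_c}'(x)\le\mu\big((1+x)e^{-x}-1\big)<0\qquad(x>0).$$
Thus at $\lambda=\lambda_c$ we have $G^*(h)=0$ and $G(h)<0$, and the strict inequality in Lemma 4(i) holds. Both $G(h)$ and $G^*(h)$ are continuous in $\lambda$, so it also holds on some interval $(\lambda_c,\lambda_1)$. For such $\lambda$, by (7),
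$$\mathbb P(\Lambda_n\ge\varepsilon n)\le\mathbb P(H_\infty\ge h)\to0.$$
By (1), the same limit holds conditionally on $\mathcal O_n$. ∎

**Proof of (b).** Now $G'_{\lambda_c}(0)=0$ and $G''_{\lambda_c}(0)=2\alpha\omega/\lambda_c-\mu>0$. Choose $h\in(0,1)$ such that $G'_{\lambda_c}>0$ on $(0,h]$ and $\mu e^{-h}>1$. For every $\lambda>\lambda_c$ and $x\in(0,h]$, (6) gives
$$G'_\lambda(x)=\frac{\lambda_c}{\lambda}\,G'_{\lambda_c}(x)+\Big(1-\frac{\lambda_c}\lambda\Big)(\mu e^{-x}-1)>0 .$$
So Lemma 4(ii) applies. Put $r_0=1-e^{-h}$, which does not depend on $\lambda$. By (7), $\mathbb P(\delta n\le\Lambda_n\le r_0n)\to0$ for every $\delta>0$. Now apply (1). ∎

The assumption $\gamma>0$, also implicit in [4], enters through the constant $c$. It cannot be dropped: for $\gamma=0$ the criterion has $3\alpha\omega$ in place of $2\alpha\omega$ [1, Theorem 2.6].

## 4. The size of a near-critical outbreak

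This section is not needed for Theorem 1. In the continuous case, [4, Section 6] bounds the limiting infected fraction by $O(\lambda-\lambda_c)$, or by $O(\sqrt{\lambda-\lambda_c})$ on the boundary. Lemma 4 gives matching lower bounds and the constants. Define
$$
\ell=\ell(\lambda)=
\begin{cases}
\dfrac{2(\mu-1)(\lambda-\lambda_c)}{\mu\lambda_c-2\alpha\omega}&\text{if }2\alpha\omega<\mu\lambda_c,\\[3mm]
\sqrt{\dfrac{6(\mu-1)(\lambda-\lambda_c)}{\mu\lambda_c}}&\text{if }2\alpha\omega=\mu\lambda_c .
\end{cases}
$$

**Corollary 5.** *Suppose $2\alpha\omega\le\mu\lambda_c$, and let $\eta\in(0,1)$. For all $\lambda>\lambda_c$ sufficiently close to $\lambda_c$,*
$$\lim_{n\to\infty}\mathbb P\big(|\Lambda_n/n-\ell|<\eta\ell\ \big|\ \mathcal O_n\big)=1.$$

*Proof.* Let $\zeta=\mu-\kappa=(\mu-1)(\lambda-\lambda_c)/\lambda$. By (6), uniformly for $\lambda$ near $\lambda_c$,
$$G(x)=\zeta x-\frac{\mu-b}2x^2+\frac{\mu-2b}6x^3+O(x^4),\qquad b=\frac{2\alpha\omega}{\lambda_c}+O(\zeta).$$
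Hence, as $\lambda\downarrow\lambda_c$,
$$\frac{G(y\ell)}{y\,\zeta\ell}\longrightarrow1-y^k\qquad\text{uniformly for }y\in(0,2],$$
where $k=1$ in the first case and $k=2$ in the second.

For $\lambda$ near $\lambda_c$, Lemma 4(ii) therefore applies with $h=(1-\eta/2)\ell$. Lemma 4(i) applies with $h=(1+\eta/2)\ell$, because $G(h)/(\zeta\ell)$ has a negative limit, $G^*(h)/(\zeta\ell)$ stays bounded, and $ch\to0$. By (1) and (7),
$$\mathbb P\big(|H_\infty-\ell|<\eta\ell/2\ \big|\ \mathcal O_n\big)\to1 .$$
Since $\ell\to0$ as $\lambda\downarrow\lambda_c$, the claim follows from (7). ∎

## References

[1] F. Ball and T. Britton, Epidemics on networks with preventive rewiring, *Random Structures & Algorithms* **61** (2022), 250–297. arXiv:2008.06375.

[2] T. Britton, D. Juher and J. Saldaña, A network epidemic model with preventive rewiring: comparative analysis of the initial phase, *Bull. Math. Biol.* **78** (2016), 2427–2454.

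[3] W. Chen, H. Hou, R. Ma and D. Yao, Susceptible-infected epidemics on evolving graphs at critical infection rate, arXiv:2603.03009 (2026).

[4] W. Chen, Y. Hou and D. Yao, SIR epidemics on evolving Erdős–Rényi graphs, *ALEA Lat. Am. J. Probab. Math. Stat.* **22** (2025), 245–282. arXiv:2208.11923.

[5] S. Janson, M. Luczak and P. Windridge, Law of large numbers for the SIR epidemic on a random graph with given degrees, *Random Structures & Algorithms* **45** (2014). arXiv:1308.5493.

[6] Y. Jiang, R. Kassem, G. York, M. Junge and R. Durrett, SIR epidemics on evolving graphs, arXiv:1901.06568 (2019).
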